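\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Ev}{E_{\rm vac}}
\newcommand{\e}{{\rm e}}

\begin{document}

\title{One--Loop Masses of Kinks between Unequal Vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For scalar field theories in one space dimension we derive the vacuum
polarization energy of static configurations that connect vacua with different
mass matrices. The formula holds for any number of fields. It is the only
reflection invariant extension of the standard result that is additive for
widely separated solitons. For a single field it lies below the phase shift
formula used so far by exactly one eighth of the mass difference. The soliton
mass is independent of position precisely when the two quantum vacua coexist.
For the $\phi^6$ kink we then obtain the scheme independent one--loop mass
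$mv^2/4-0.41990(4)\,m$, where $m$ is the lighter meson mass and $v$ the
condensate. We also find the tension of the corresponding domain wall in two
space dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The leading quantum correction to the mass of a soliton is its vacuum
polarization energy (VPE). Spectral methods determine it unambiguously when the
soliton approaches equivalent vacua~\cite{Book,Review}. In one space dimension,
however, a kink may connect vacua in which the fluctuations have different
masses, $m_L<m_R$. The standard example is the $\phi^6$
model~\cite{Lohe,LoheOBrien}. Weigel~\cite{W16} extended the phase shift formula
to this case. For the $\phi^6$ kink he numerically obtained the VPE $-0.0469$,
and found that it changes by about $0.101$ per unit displacement of the kink.
The approach has since been elaborated and applied to other
models~\cite{W17,Phi8,Sinh}. The position dependence is now understood as a
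difference of vacuum energy densities. It has prompted the conjecture that a
soliton is destabilized whenever it has access to degenerate vacua of different
curvature~\cite{W19}, which is supported by numerical examples~\cite{SV,BPS}.
For the same reason recent studies of quantum kinks assume equal
masses~\cite{BE}, or regard the $\phi^6$ kink as having no stationary quantum
counterpart~\cite{GEB}.

The difference of the energy densities can be removed. Constructive field theory
has shown that the three phases of the $\phi^6$ model coexist when one coupling
is tuned~\cite{Gawedzki,Imbrie}, and Ref.~\cite{LM} recently emphasized that
the ordering of vacua depends on the normal ordering mass. At coexistence the
kink should have a definite mass. To compute it we need the constant part of the
VPE. That part was left ambiguous in Ref.~\cite{W16} and, to our knowledge, has
not been determined since.

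Here we fix it by proving that a particular expression, Eq.~(\ref{eq:E}), is
additive for widely separated solitons. We then show that the formula of
Ref.~\cite{W16} exceeds this expression by $(m_R-m_L)/8$, whatever the shape of
the background. For the $\phi^6$ model we obtain the kink mass and the domain
wall tension in terms of physical parameters, with strict error bounds.
Additivity also establishes the above conjecture for coupled fields in the
no--tadpole scheme, and it yields the constant that accompanies the
logarithmic growth of the VPE of the Christ--Lee kink~\cite{CL26}.

Several of our tools are taken from earlier work. Parnachev and Yaffe~\cite{PY}
used determinants at imaginary frequency, with couplings tuned to the phase
transition, for domain walls of scalar electrodynamics in a Dirichlet box. Graham
and Jaffe~\cite{GJ} extracted soliton energies from widely separated pairs.
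Determinants with unequal asymptotic masses also occur, at zero frequency, for
instantons in quantum mechanics~\cite{DSU,Bering}.

We consider $N$ real fields with the Lagrangian
\begin{equation}
\mathcal{L}=\tfrac12\,\partial_\alpha\phi\cdot\partial^\alpha\phi-U(\phi)\,.
\end{equation}
A static configuration $\phi_0(x)$ connects two zeros $\phi_L$ and $\phi_R$ of
$U\ge0$. Its fluctuations are governed by $H=-\partial_x^2+V(x)$, where the real
symmetric matrix $V(x)$ is the Hessian of $U$ at $\phi_0(x)$. As in
Ref.~\cite{W16} we split off a step,
\begin{equation}
V(x)=M_L^2\,\Theta(-x)+M_R^2\,\Theta(x)+V_p(x)\,,\qquad
\langle V_p\rangle=\int dx\,V_p(x)\,.
\label{eq:split}
\end{equation}
We assume that the pseudo potential $V_p$ is bounded and integrable. The mass
matrices $M_{L,R}$ need not commute. They are positive definite, except in
Sec.~\ref{sec:massless}.

\section{Jost Determinant}
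\label{sec:jost}

We study the wave equation at imaginary frequency,
\begin{equation}
f''(x)=\left[V(x)+z\right]f(x)\,,\qquad z=\omega^2\,,
\label{eq:wave}
\end{equation}
and write $K_{L,R}=(z+M_{L,R}^2)^{1/2}$. Suppose first that $V_p$ has compact
support. Let $f_L$ be the matrix solution that equals $\e^{K_Lx}$ to the left of
the support, and $f_R$ the one that equals $\e^{-K_Rx}$ to its right. Their
Wronskian $W=f_R^Tf_L'-f_R^{\prime T}f_L$ does not depend on $x$. We define
\begin{equation}
D[V]=\frac{\det W}{\sqrt{\det(2K_L)\,\det(2K_R)}}\,.
\label{eq:D}
\end{equation}
A reflection $x\to-x$ exchanges the two solutions and transposes $W$. A
translation replaces them by $f_L(x+x_0)\e^{-K_Lx_0}$ and
$f_R(x+x_0)\e^{K_Rx_0}$. Hence
\begin{equation}
D[V(-x)]=D[V]\qquad{\rm and}\qquad
D[V(x+x_0)]=\e^{x_0\tr(K_R-K_L)}\,D[V]\,.
\label{eq:sym}
\end{equation}
For the pure step we have $W=K_L+K_R$. Expanding
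$K=\omega+M^2/2\omega+\mathcal{O}(\omega^{-3})$ shows that
$\ln D_{\rm step}=\mathcal{O}(\omega^{-4})$ at large $\omega$.

To control general backgrounds we write $V=V_0+u$, where $V_0$ is piecewise
constant, has the same limits as $V$, and satisfies $V_0\ge m_0^2>0$. By the
Trotter formula the heat kernel of $-\partial_x^2+V_0$ at time $\tau$ is bounded
in norm by $\e^{-m_0^2\tau}$ times the free one. The Green function
$G_0=(-\partial_x^2+V_0+z)^{-1}$ therefore obeys
\begin{equation}
\|G_0(x,y)\|\le\frac{\e^{-\gamma|x-y|}}{2\gamma}\,,\qquad
\gamma=\sqrt{m_0^2+{\rm Re}\,z}\,,
\label{eq:Gbound}
\end{equation}
in the half plane ${\rm Re}\,z>-m_0^2$, regardless of where the steps are.

Next we need the relation of Jost and Pais~\cite{JP} in the form
\begin{equation}
D[V_0+u]=D[V_0]\,\det(1+G_0u)\,.
\label{eq:JP}
\end{equation}
To derive it, replace $u$ by $\lambda u$ and denote $\partial_\lambda$ by a dot.
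Eq.~(\ref{eq:wave}) gives
$(f_R^T\dot f_L'-f_R^{\prime T}\dot f_L)'=f_R^Tuf_L$, so that
$\dot W=\int dx\,f_R^Tuf_L$. The full Green function at coincident points is
$G(x,x)=f_LW^{-1}f_R^T$. Thus
$\partial_\lambda\ln\det W=\int dx\,\tr[G(x,x)u(x)]$, which is also the
derivative of $\ln\det(1+\lambda G_0u)$. This proves Eq.~(\ref{eq:JP}) for large
real $z$, and by analyticity in the whole half plane.

The determinant is given by the Fredholm series~\cite{Simon}
\begin{equation}
\det(1+G_0u)=\sum_{n=0}^\infty\frac{1}{n!}\sum_{a_1,\ldots,a_n}\int d^nx\,
\det\Big[\big(G_0(x_i,x_j)u(x_j)\big)_{a_ia_j}\Big]_{i,j=1}^n\,.
\label{eq:Fred}
\end{equation}
Hadamard's inequality bounds the $n$th term by
$n^{n/2}(N\|u\|_1/2\gamma)^n/n!$, where $\|u\|_1=\int dx\,\|u(x)\|$. The series
is thus analytic in $z$. On sets of bounded $\|u\|_1$ it is bounded and
continuous in $u$, uniformly in the positions of the steps. For a general $V_p$
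we may therefore define $D$ by truncating $V_p$ and removing the truncation.
Eqs.~(\ref{eq:sym}) and~(\ref{eq:JP}) survive this limit. For $N=1$ the result is
Eq.~(\ref{eq:D}) with the usual Jost solutions.

Finally we consider large real $\omega$. By Eq.~(\ref{eq:Gbound}) the operator
$G_0u$ has norm at most $\|u\|_\infty/\gamma^2$, and its squared
Hilbert--Schmidt norm is at most $N\|u\|_\infty\|u\|_1/4\gamma^3$. The terms of
second and higher order in ${\rm Tr}\ln(1+G_0u)$ therefore sum to
$\mathcal{O}(\omega^{-3})$. Let $\mu$ be any positive definite mass matrix and
$\Omega=(\omega^2+\mu^2)^{1/2}$. The resolvent identity and
Eq.~(\ref{eq:Gbound}) give $G_0(x,x)=(2\Omega)^{-1}+\mathcal{O}(\omega^{-3})$.
Hence
\begin{equation}
\ln\det(1+G_0u)=\tfrac12\,\tr\left[\Omega^{-1}\langle u\rangle\right]
+\mathcal{O}(\omega^{-3})\,.
\label{eq:UV}
\end{equation}
The bound on the remainder involves only the masses, $\|u\|_1$ and
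$\|u\|_\infty$.

\section{Vacuum Polarization Energy}
\label{sec:VPE}

We renormalize by normal ordering with respect to free fields of mass matrix
$\mu$~\cite{Coleman}. At one loop this adds the local counterterm
$-\frac12\int d\nu\,\tr[\Omega^{-1}V(x)]$ to the energy density. Here and below
the frequency integrals run over $0<\omega<\infty$, with
\begin{equation}
d\nu=\frac{d\omega}{2\pi}\quad\mbox{(kink)}\qquad{\rm or}\qquad
d\nu=\frac{\omega\,d\omega}{4\pi}\quad\mbox{(wall)}\,.
\end{equation}
The second measure gives the energy per length of a straight wall in two space
dimensions. There $\omega$ is the modulus of the Euclidean momentum along the
wall. The no--tadpole scheme of a given vacuum sets $\mu$ equal to the mass
matrix of that vacuum. Up to a common constant, a vacuum with mass matrix $M$ has
the energy density
\begin{equation}
\varepsilon(M)=\int d\nu\,\tr\left[K-\Omega-\tfrac12\Omega^{-1}(M^2-\mu^2)\right]
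=-\tfrac12\int d\nu\,\tr\left[(K-\Omega)\,\Omega^{-1}(K-\Omega)\right].
\label{eq:eps}
\end{equation}
The second form follows from $M^2-\mu^2=K^2-\Omega^2$ and the cyclicity of the
trace. For one field we recover the familiar expressions
\begin{equation}
\varepsilon=\frac{1}{8\pi}\left[m^2-\mu^2-m^2\ln\frac{m^2}{\mu^2}\right]
\quad\mbox{(kink)}\,,\qquad
\varepsilon=-\frac{(m-\mu)^2(2m+\mu)}{24\pi}\quad\mbox{(wall)}\,.
\label{eq:eps1}
\end{equation}

We claim that the VPE of the background~(\ref{eq:split}) is
\begin{equation}
\Ev[V]=\int d\nu\left\{\ln\big|D[V]\big|
-\tfrac12\,\tr\left[\Omega^{-1}\langle V_p\rangle\right]\right\}.
\label{eq:E}
\end{equation}
The integral converges by Eq.~(\ref{eq:UV}), and a zero mode only causes a
logarithmic singularity.\footnote{The modulus matters only if $H$ has negative
eigenvalues, as may happen for a kink--antikink pair. Eq.~(\ref{eq:E}) is then
the real part of the energy.} For $M_L=M_R$ we may take $V_0$ constant in
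Eq.~(\ref{eq:JP}). Then $D=\det(1+G_0V_p)$, and Eq.~(\ref{eq:E}) is the standard
one--loop energy~\cite{Book,PY}. For $M_L\ne M_R$ the denominator in
Eq.~(\ref{eq:D}) has to be justified. We do so by proving additivity.

Let $V_{12}$ connect the masses $M_1$ and $M_2$, and let $V_{23}$ connect $M_2$
and $M_3$. We call their pseudo potentials $u_{12}$ and $u_{23}$ and place them
at $x=\mp\ell$. That is, we consider $V_\ell=V_0+u_\ell$, where $V_0$ equals
$M_1^2$, $M_2^2$ and $M_3^2$ for $x<-\ell$, $|x|<\ell$ and $x>\ell$,
respectively. We only require that $u_\ell$ is uniformly bounded and that
\begin{equation}
\lim_{\ell\to\infty}\int dx\,
\big\|u_\ell(x)-u_{12}(x+\ell)-u_{23}(x-\ell)\big\|=0\,.
\label{eq:hyp}
\end{equation}
With $\varepsilon_i=\varepsilon(M_i)$ we will show that
\begin{equation}
\Ev[V_\ell]=\Ev[V_{12}]+\Ev[V_{23}]
+\ell\,(2\varepsilon_2-\varepsilon_1-\varepsilon_3)+o(1)
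\qquad{\rm as}\quad\ell\to\infty\,.
\label{eq:add}
\end{equation}

We start with the double step $V_0$. Matching exponentials at $x=\pm\ell$ yields
\begin{equation}
\e^{K_3\ell}\,W\,\e^{K_1\ell}
=(K_3+K_2)\frac{\e^{2K_2\ell}}{2K_2}(K_2+K_1)
+(K_3-K_2)\frac{\e^{-2K_2\ell}}{2K_2}(K_2-K_1)\,.
\end{equation}
The first term is invertible because each $K_i$ has a positive Hermitian part.
Factoring it out gives
\begin{equation}
D[V_0]=\e^{\ell\,\tr(2K_2-K_1-K_3)}\,
D_{{\rm step},12}\,D_{{\rm step},23}\,\det(1+T_\ell)\,.
\label{eq:barrier}
\end{equation}
Here $T_\ell=\mathcal{O}(\e^{-4\gamma\ell})$ locally uniformly in $z$. For large
real $\omega$ we have $K_i-K_j=\mathcal{O}(\omega^{-1})$, so that
$T_\ell=\mathcal{O}(\omega^{-4})$ uniformly in $\ell$. Note that the two steps
share a single factor $1/\det(2K_2)$. This is the origin of the square root in
Eq.~(\ref{eq:D}).

The pseudo potential of $V_\ell$ has the integral
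$\langle u_\ell\rangle+\ell(2M_2^2-M_1^2-M_3^2)$. In Eq.~(\ref{eq:E}) its second
part combines with the exponential in Eq.~(\ref{eq:barrier}), and we obtain the
exact relation
\begin{equation}
\Ev[V_\ell]-\ell\,(2\varepsilon_2-\varepsilon_1-\varepsilon_3)
=\int d\nu\left\{\ln|\hat D_\ell|
-\tfrac12\,\tr\left[\Omega^{-1}\langle u_\ell\rangle\right]\right\},
\label{eq:rest}
\end{equation}
where
$\hat D_\ell=D_{{\rm step},12}D_{{\rm step},23}\det(1+T_\ell)\det(1+G_0u_\ell)$.

Next we take the limit at fixed $z$. By Eq.~(\ref{eq:hyp}) we may replace
$u_\ell$ in the series~(\ref{eq:Fred}) by the sum of the two shifted pseudo
potentials. Each integration variable then belongs to one of them, and we shift it
accordingly. By Eq.~(\ref{eq:Gbound}) the entries that connect the two groups
of variables tend to zero. Within each group $G_0$ tends to the Green function of
the single step, since the resolvent identity expresses the difference as an
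integral of two Green functions over the region beyond the distant step. The
determinants thus become block diagonal. By dominated convergence the series
turns into the product of two Fredholm series, and
$\hat D_\ell\to D[V_{12}]D[V_{23}]$. The $\hat D_\ell$ are analytic and locally
uniformly bounded in ${\rm Re}\,z>-m_0^2$. By Vitali's theorem the convergence is
therefore locally uniform.

It remains to exchange the limit with the integral in Eq.~(\ref{eq:rest}). By
Eq.~(\ref{eq:UV}) the region $\omega>\Lambda$ contributes at most
$\mathcal{O}(1/\Lambda)$, uniformly in $\ell$. Near the interval
$0\le z\le\Lambda^2$ the limit function has finitely many zeros. By Hurwitz's
theorem $\hat D_\ell$ is there a product of factors $z-z_j(\ell)$, with convergent
$z_j(\ell)$, and a function that converges uniformly to a limit without zeros.
Since $\int_0^\Lambda d\nu\,\ln|\omega^2-z_j|$ is continuous in $z_j$, the
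integral over $\omega<\Lambda$ converges as well. This completes the proof of
Eq.~(\ref{eq:add}).

In particular we may combine a soliton with its mirror image,
\begin{equation}
\Ev[V(\ell-|x|)]=2\Ev[V]+2\ell\,(\varepsilon_R-\varepsilon_L)+o(1)\,.
\label{eq:mirror}
\end{equation}
The pair has equal vacua at both ends, so the left hand side is the standard VPE.
Suppose that some other prescription assigns equal energies to a soliton and its
mirror image, and reproduces the energy of the distant pair up to a term
proportional to $\ell$. Comparing the constant terms shows that it coincides with
Eq.~(\ref{eq:E}). In this sense our formula is unique. The opposite ordering,
$V(|x|-\ell)$, yields the same constant $2\Ev[V]$, even though one of the two
orderings may support a growing number of bound states.

We now turn to translations. Under $V(x)\to V(x+x_0)$ the integral
$\langle V_p\rangle$ changes by $x_0(M_R^2-M_L^2)$. With Eq.~(\ref{eq:sym}) we
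find, for every $x_0$ and every background,
\begin{equation}
\Ev[V(x+x_0)]=\Ev[V]+x_0\,(\varepsilon_R-\varepsilon_L)\,.
\label{eq:shift}
\end{equation}
The classical potential fixes the quantum theory only up to a finite counterterm
$\delta U(\phi)$ of one--loop order. Since the classical energy $E_{\rm cl}$ is
stationary, the induced change of the profile matters only at the next order. The
one--loop mass of a soliton is thus
\begin{equation}
\mathcal{M}=E_{\rm cl}+\Ev[V]+\int dx\left[\delta U(\phi_0)
-\delta U(\phi_L)\Theta(-x)-\delta U(\phi_R)\Theta(x)\right].
\label{eq:mass}
\end{equation}
By Eq.~(\ref{eq:shift}) it is independent of $x_0$ if and only if
\begin{equation}
\varepsilon_L+\delta U(\phi_L)=\varepsilon_R+\delta U(\phi_R)\,.
\label{eq:coex}
\end{equation}
This is the condition that the two quantum vacua coexist. It does not refer to
the soliton and is therefore an admissible renormalization condition. When it
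holds, the energy of a distant kink--antikink pair tends to $2\mathcal{M}$.

If $\tr M_L^2\ne\tr M_R^2$ we can satisfy Eq.~(\ref{eq:coex}) with $\delta U=0$
and $\mu$ a multiple of the unit matrix. Eq.~(\ref{eq:eps1}) gives the unique
solution
\begin{equation}
\ln\mu_*^2=\frac{\tr\left(M_R^2\ln M_R^2-M_L^2\ln M_L^2\right)}
{\tr\left(M_R^2-M_L^2\right)}-1
\label{eq:mustar}
\end{equation}
for the kink. For the wall of a single field it gives
$\mu_*=\frac23(m_R^3-m_L^3)/(m_R^2-m_L^2)$.

\section{Analytical Results}

For a single field we write $m_{L,R}$ and
$\kappa_{L,R}=(\omega^2+m_{L,R}^2)^{1/2}$ instead of $M_{L,R}$ and $K_{L,R}$, and
we take $m_L\le m_R$.

\subsection{Relation to phase shifts}

Let $H\ge0$ and let $V_p$ decay exponentially. The formula of Ref.~\cite{W16}
refers to $\mu=m_L$ and reads
\begin{equation}
E_\delta=\frac12\sum_j(E_j-m_L)-\int_0^\infty\frac{dk}{2\pi}\,
\frac{k}{\sqrt{k^2+m_L^2}}\left[\delta(k)+\frac{\langle V_p\rangle}{2k}\right].
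\label{eq:Edelta}
\end{equation}
The $E_j$ are the bound state energies, and $\det S=\e^{2i\delta}$ defines the
continuous phase shift with $\delta(\infty)=0$.

We compare it with Eq.~(\ref{eq:E}) by means of $F=W/2\kappa_L$. At
$z=-m_L^2-k^2-i0$ we have $\kappa_L=-ik$, and $F$ is the coefficient of
$\e^{ikx}$ in $f_R$ as $x\to-\infty$. Between the two thresholds $f_R$ is real,
so the reflection coefficient is $F^*/F$. Above both thresholds the transmission
coefficient $t$ is a positive multiple of $1/F$, and unitarity gives
$\det S=t/t^*=F^*/F$. In either case $\delta=-\arg F$.

The zeros of $F$ are simple and lie at $z=-E_j^2$. Hence
$h(z)=\ln F-\langle V_p\rangle/2\kappa_L$ is analytic off the half line $z\le0$
and real for $z>0$. Iterating the Volterra equations for $f_L$ on $x<0$ and $f_R$
on $x>0$ once gives
$W=\kappa_L+\kappa_R+\langle V_p\rangle+\mathcal{O}(|z|^{-1/2})$. Thus
$h=\mathcal{O}(1/|z|)$ throughout the cut plane. The singularities on the cut are
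at most logarithms or inverse square roots, and Cauchy's formula yields
\begin{equation}
h(\omega^2)=\frac{2}{\pi}\int_0^\infty dE\,
\frac{E\;{\rm Im}\,h(-E^2-i0)}{E^2+\omega^2}\,,\qquad{\rm so\ that}\qquad
\int_0^\infty d\omega\,h(\omega^2)=\int_0^\infty dE\;{\rm Im}\,h(-E^2-i0)\,.
\end{equation}
For $E<m_L$ the imaginary part is $-\pi$ times the number of bound states below
$E$. For $E>m_L$ it is $-\delta-\langle V_p\rangle/2k$. Therefore
$E_\delta=\int_0^\infty d\omega\,h/2\pi$. Since $D=F\sqrt{\kappa_L/\kappa_R}$, we
arrive at
\begin{equation}
\Ev\Big|_{\mu=m_L}=E_\delta-\int_0^\infty\frac{d\omega}{8\pi}\,
\ln\frac{\omega^2+m_R^2}{\omega^2+m_L^2}
=E_\delta-\frac{m_R-m_L}{8}\,.
\label{eq:eighth}
\end{equation}
Equivalently, $\pi/4$ must be added to the phase shift between the thresholds.
Without this term the energies of a kink and an antikink exceed that of the pair
by $(m_R-m_L)/4$. The correction applies to every result based on
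Eq.~(\ref{eq:Edelta}). For $\mu=m_L$ it can be mimicked by a displacement of the
kink, but at coexistence it is part of the physical mass.

\subsection{Unequal vacua, $\phi^6$ model}

We take $U=\phi^2(\phi^2-v_0^2)^2/2v_0^4$, so that $m_L=1$, $m_R=2$ and the loop
expansion parameter is $1/v_0^2$. The kink is $\phi_0=v_0\sqrt{y}$ with
$y=(1+\e^{-2x})^{-1}$. It has
\begin{equation}
E_{\rm cl}=\frac{v_0^2}{4}\,,\qquad V=1+3y-15y(1-y)\,,\qquad
\langle V_p\rangle=-\frac{15}{2}\,.
\end{equation}
The wave equation is known to be hypergeometric~\cite{RM,Lohe}. With
$\kappa=(\kappa_L+\kappa_R)/2$ we have
\begin{equation}
f_L=y^{\kappa_L/2}(1-y)^{\kappa_R/2}\,
{}_2F_1\left(\kappa-\tfrac32,\kappa+\tfrac52;1+\kappa_L;y\right).
\end{equation}
We read off $W$ from $f_L\to(W/2\kappa_R)\,\e^{\kappa_Rx}$ as $y\to1$ and find
\begin{equation}
D=\frac{\Gamma(1+\kappa_L)\,\Gamma(1+\kappa_R)}
{\sqrt{\kappa_L\kappa_R}\;\Gamma(\kappa-\frac32)\,\Gamma(\kappa+\frac52)}
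=\frac{\kappa_R-2}{\kappa_R+2}\;\mathcal{G}\,,\qquad
\mathcal{G}=\frac{\Gamma(1+\kappa_L)\,\Gamma(1+\kappa_R)}
{\sqrt{\kappa_L\kappa_R}\;\Gamma(\kappa+\frac12)^2}\,.
\label{eq:D6}
\end{equation}
For the second form we have used $\kappa_{R,L}=\kappa(1\pm r)$ with
$r=3/4\kappa^2\le\frac13$, which implies
$(\kappa\pm\frac12)(\kappa\pm\frac32)=\kappa(\kappa_R\pm2)$.

It is convenient to start with $\mu=2$. We call the corresponding VPE $E_0$. The
rational factor in Eq.~(\ref{eq:D6}) is the determinant of a sine--Gordon
soliton. If $L$ denotes its logarithm, then
$L+4/\kappa_R=\partial_\omega(\omega L)$ and
$\omega(L+4/\kappa_R)=\partial_\omega(\frac12\omega^2L+2\kappa_R)$. This part
thus contributes $E_{\rm SG}=-2/\pi$ for the kink and $E_{\rm SG}=-1/\pi$ for the
wall. The exact result is
\begin{equation}
E_0=E_{\rm SG}+\int d\nu\left[\ln\mathcal{G}-\frac{1}{4\kappa_R}\right].
\label{eq:E0}
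\end{equation}

The remaining integral can be bounded tightly without numerical quadrature.
Binet's second formula and the duplication formula~\cite{WW} give
\begin{equation}
\ln\mathcal{G}=\kappa\sum_{n=1}^\infty\frac{r^{2n}}{n(2n-1)}
+J_-(\kappa_L)+J_-(\kappa_R)+2J_+(\kappa)\,,\qquad
J_\mp(\xi)=2\int_0^\infty ds\,\frac{\arctan(s/\xi)}{\e^{2\pi s}\mp1}\,.
\end{equation}
The series is the expansion of
$\kappa_L\ln\kappa_L+\kappa_R\ln\kappa_R-2\kappa\ln\kappa$. For positive arguments
the arctangent lies between its consecutive Taylor polynomials. Therefore
\begin{equation}
J_-(\xi)=\frac{1}{12\xi}-\frac{1}{360\xi^3}+\frac{1}{1260\xi^5}
-\frac{\theta}{1680\xi^7}\qquad{\rm with}\quad 0<\theta<1\,.
\end{equation}
The same holds for $J_+(\xi)=J_-(\xi)-J_-(2\xi)$, with the coefficient of
$\xi^{-n}$ multiplied by $1-2^{-n}$. It follows that, for some $0<\theta<1$,
\begin{equation}
E_0=E_{\rm SG}+\Sigma+\frac{I_1}{12}-\frac{I_3}{360}+\frac{I_5}{1260}
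-\theta\,\frac{I_7}{1680}\,,\qquad
\Sigma=\sum_{n=1}^\infty\frac{P_{2n}}{n(2n-1)}\,,
\label{eq:encl}
\end{equation}
where $P_n=\int d\nu\,\kappa\,r^n$ and
\begin{equation}
I_1=\int d\nu\left[\frac{1}{\kappa_L}+\frac{1}{\kappa}-\frac{2}{\kappa_R}\right],
\qquad
I_{n}=\int d\nu\left[\frac{1}{\kappa_L^n}+\frac{1}{\kappa_R^n}
+\frac{2(1-2^{-n})}{\kappa^n}\right]\quad(n\ge3)\,.
\end{equation}
All these integrals are elementary. From $1/\kappa=\frac23(\kappa_R-\kappa_L)$ we
get $2\pi I_1=\frac12+\frac23\ln2$ for the kink and $4\pi I_1=\frac{13}{9}$ for
the wall. For $n=3,5,7$ the integrals $\int d\omega\,\kappa_{L,R}^{-n}$ are
$m_{L,R}^{1-n}$ times $1,\frac23,\frac{8}{15}$, while
$\int d\omega\,\omega\,\kappa_{L,R}^{-n}=m_{L,R}^{2-n}/(n-2)$. Furthermore
$\int d\nu\,\kappa^{1-2n}=(\frac43)^nP_n$. Substituting
$\omega^2=\kappa^2(1-\frac{10}{3}r+r^2)$ yields
\begin{equation}
2\pi P_n=\frac38\left(Q_{n-2}-Q_n\right)\quad\mbox{(kink)}\,,\qquad
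4\pi P_n=\frac{3^{3-n}}{8}\left[\frac{1}{2n-3}-\frac{1}{9(2n+1)}\right]
\quad\mbox{(wall)}\,.
\end{equation}
Here $Q_n=\int_0^{1/3}dr\,r^n(1-\frac{10}{3}r+r^2)^{-1/2}$ is the Legendre
function of the second kind at argument $\frac53$. Thus $Q_0=\ln2$,
$Q_1=\frac53\ln2-1$ and $(n+1)Q_{n+1}=\frac53(2n+1)Q_n-nQ_{n-1}$. Each term of
$\Sigma$ is less than one ninth of its predecessor, and five terms determine the
sum to better than $10^{-7}$. The results are collected in table~\ref{tab:E0}.
From here on, digits in parentheses denote strict bounds.

\begin{table}
\centerline{
\begin{tabular}{c|ccccc|c}
 & $\Sigma$ & $I_1$ & $I_3$ & $I_5$ & $I_7$ & result\\
\hline
kink~ & ~0.246813~ & ~0.962098~ & ~2.010209~ & ~0.955221~ & ~0.631065~ &
~$-0.58541<E_0<-0.58534$\\
wall~ & 0.368003 & 1.444444 & 2.640741 & 0.557246 & 0.255287 &
~$-0.28001<E_0<-0.27999$
\end{tabular}}
\caption{\label{tab:E0}Terms in Eq.~(\ref{eq:encl}) and the resulting bounds on
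the VPE for $\mu=2$. The entries for $\Sigma$ and $I_n$ are multiplied by $2\pi$
for the kink and by $4\pi$ for the wall.}
\end{table}

For other values of $\mu$, Eq.~(\ref{eq:E}) gives the kink VPE
$\Ev=E_0-\frac{15}{8\pi}\ln\frac{\mu}{2}$. In the scheme of Ref.~\cite{W16},
$\mu=1$, we obtain
\begin{equation}
\Ev[V(x+x_0)]=-0.17168(4)-\frac{8\ln2-3}{8\pi}\,x_0\,.
\label{eq:mu1}
\end{equation}
The slope is $-0.10127$, and Eq.~(\ref{eq:eighth}) implies
$E_\delta=-0.04668(4)$. This matches the value $-0.5+0.4531$ of Ref.~\cite{W16}
to better than one part in a thousand of the continuum contribution. That paper
also estimated $-0.170$ per kink from a kink--antikink pair, with a barrier
subtraction that it noted to be ambiguous. The estimate is close to
Eq.~(\ref{eq:mu1}) rather than to $E_\delta$.

At the coexistence point $\mu_*=2^{4/3}\e^{-1/2}$ the slope vanishes and
\begin{equation}
\Ev=E_0+\frac{15-10\ln2}{16\pi}=-0.42486(4)
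\end{equation}
for every position of the kink.

\subsection{Scheme independent mass and tension}

Coexistence fixes only one of the three couplings of the even sextic potential.
We now show that the remaining freedom drops out when the mass is expressed through
physical parameters. These are the pole mass $m$ in the vacuum $\phi=0$ and the
expectation value $v$ in the other vacuum, for the field with unit residue at that
pole.

At one loop a change of $\mu$ adds a multiple of $U''$ to $\delta U$. It is
therefore no restriction to take $\mu=2$ and
$\delta U=\sum_{n=1}^3c_n(\phi/v_0)^{2n}$. Eq.~(\ref{eq:coex}) then requires
$c_1+c_2+c_3=\varepsilon_L$. The integrals $\int dx\,[y^n-\Theta(x)]$ equal $0$,
$-\frac12$ and $-\frac34$ for $n=1,2,3$, and Eq.~(\ref{eq:mass}) becomes
\begin{equation}
\mathcal{M}=\frac{v_0^2}{4}+E_0-\frac{c_2}{2}-\frac{3c_3}{4}\,.
\label{eq:Mc}
\end{equation}
There is no cubic vertex at $\phi=0$. The one--loop self energy in that vacuum is
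the constant $\frac12U''''(0)\,T=-12T/v_0^2$, where
$T=\int d\nu\,(1/\kappa_L-1/\kappa_R)$. We have $T=\ln2/2\pi$ for the kink and
$T=1/4\pi$ for the wall. In the other vacuum the tadpole vanishes because
$\mu=m_R$, and only $\delta U$ shifts the minimum. To this order
\begin{equation}
m=1+\frac{c_1-6T}{v_0^2}\qquad{\rm and}\qquad v^2=v_0^2-c_1-2c_2-3c_3\,.
\end{equation}
Hence $mv^2/4=v_0^2/4-\frac32T-\frac12c_2-\frac34c_3$, and comparison with
Eq.~(\ref{eq:Mc}) gives $\mathcal{M}=mv^2/4+E_0+\frac32T$. All the $c_n$ have
canceled. Restoring units, we find the one--loop kink mass and wall tension
\begin{equation}
\mathcal{M}_{\rm kink}=\frac{mv^2}{4}-0.41990(4)\,m
\qquad{\rm and}\qquad
\sigma_{\rm wall}=\frac{mv^2}{4}-0.16063(2)\,m^2\,.
\label{eq:final}
\end{equation}

\subsection{Secondary vacua}

We return to $N$ fields and adopt the no--tadpole scheme of a primary vacuum,
$\mu=M_1$ and $\delta U=0$. Then $\varepsilon_1=0$. The last integrand in
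Eq.~(\ref{eq:eps}) is the trace of a positive semidefinite matrix that vanishes
only for $K=\Omega$. Hence $\varepsilon_2<0$ for every secondary vacuum with
$M_2\ne M_1$. For one field this sign was derived from concavity in
Ref.~\cite{LM}.

A soliton can access the secondary vacuum in two ways. If it ends there,
Eq.~(\ref{eq:shift}) shows that its one--loop energy is unbounded below.
Alternatively it may belong to a classically degenerate family that separates
into two constituents as in Eq.~(\ref{eq:hyp}), with $M_3=M_1$. Then
Eq.~(\ref{eq:add}) gives
$\Ev=2\ell\varepsilon_2+{\rm const}+o(1)\to-\infty$. In both situations this
proves the conjecture of Ref.~\cite{W19} for any number of fields, and it supplies
the exact rate. The statement is specific to the no--tadpole scheme, since the
linear term is absent when Eq.~(\ref{eq:coex}) holds.

A related example is the Christ--Lee model~\cite{ChristLee},
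$U=\frac12(\phi^2+a^2)(\phi^2-1)^2$. Its VPE diverges as
$a\to0$~\cite{AIMG}, and the divergence is logarithmic~\cite{CL26}. With
$b^2=1+a^2$ and $\xi=bx$ the kink satisfies
\begin{equation}
w\equiv1-\phi_0^2=\frac{b^2}{1+a^2\cosh^2\xi}\qquad{\rm and}\qquad
V=4b^2-(18+6a^2)\,w+15w^2\,.
\end{equation}
For $\ell=\ln(2/a)$ we have
$a^2\cosh^2\xi=\e^{2(|\xi|-\ell)}+\mathcal{O}(a^2)$ uniformly in $\xi$. Thus
$V/b^2$ differs from the $\phi^6$ background at argument $|\xi|-\ell$ by
$\mathcal{O}(a^2\ell)$ in the norm $\|\cdot\|_1$, and Eq.~(\ref{eq:hyp}) holds.
The rescaling multiplies the energy by $b=1+\mathcal{O}(a^2)$ and turns the
no--tadpole scheme into $\mu=2$. Eq.~(\ref{eq:add}) now gives
\begin{equation}
\Ev=-\frac{3-2\ln2}{4\pi}\,\ln\frac{2}{a}+2E_0+o(1)\,,\qquad
2E_0=-1.17075(7)\,.
\label{eq:CL}
\end{equation}
This offers an independent check of Eq.~(\ref{eq:eighth}). For $a=0.2$ and $0.1$,
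Ref.~\cite{W16} lists $-1.298$ and $-1.461$ from the standard formula for
symmetric backgrounds. The remainders in Eq.~(\ref{eq:CL}) are then $0.168$ and
$0.094$, which decrease roughly in proportion to $a$. Without the term
$(m_R-m_L)/8$ they would be $-0.082$ and $-0.156$, moving away from zero.

\subsection{Massless vacuum}
\label{sec:massless}

Kinks with a power law tail, as in the model $U\propto\phi^4(\phi^2-1)^2$, have
$m_L=0$. We assume $N=1$, $m_R>0$, $H\ge0$, and $0\le V\le C/x^2$ for $x\le-X$.
The arguments of Secs.~\ref{sec:jost} and~\ref{sec:VPE} remain valid with $m_0=0$
as long as $\omega$ is bounded away from zero. To extend Eqs.~(\ref{eq:E})
and~(\ref{eq:mirror}) we must show that small $\omega$ contribute little,
uniformly in $\ell$.

Evaluating the Wronskian of the mirror pair at its midpoint gives
\begin{equation}
\hat D_\ell=\e^{-2\kappa_R\ell}\,\frac{f_L(\ell)f_L'(\ell)}{\omega}
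=\frac{W_+W_-}{4\omega\kappa_R}\,,\qquad W_\pm=g_\pm f_L'-g_\pm'f_L\,.
\end{equation}
Here $g_\pm$ solve Eq.~(\ref{eq:wave}) and have the same value and slope at
$x=\ell$ as $\e^{-\kappa_Rx}\pm\e^{\kappa_R(x-2\ell)}$. By their Volterra
equations they tend to $f_R$ as $\ell\to\infty$, uniformly for small $z$ and
bounded $x$. At $z=0$ the function $f_R$ has no node because $H\ge0$. We write
$W_\pm=g_\pm f_L\Phi_\pm$ at $x=-X$, with $\Phi_\pm=f_L'/f_L-g_\pm'/g_\pm$, and
estimate the three factors for large $\ell$ and small $z$.

The first factor is bounded away from zero and infinity. For the second we note
that $p=f_L'/f_L-\omega$ obeys $p'+2\omega p+p^2=V$ and vanishes at $-\infty$. For
$x\le-X$ this implies
\begin{equation}
0\le p(x)\le\int_{-\infty}^xdx'\,\e^{-2\omega(x-x')}V(x')
\le C\,\min\left(\frac{1}{|x|},\frac{1}{2\omega x^2}\right).
\end{equation}
Integration gives $\ln f_L(-X)=\mathcal{O}(|\ln\omega|)$. The third factor is
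bounded, and Eq.~(\ref{eq:wave}) yields
\begin{equation}
\frac{d\Phi_\pm}{dz}=\int_{-\infty}^{-X}dx\,\frac{f_L^2(x)}{f_L^2(-X)}
+\int_{-X}^{\ell}dx\,\frac{g_\pm^2(x)}{g_\pm^2(-X)}\ge c>0\,,
\end{equation}
with $c$ independent of $\ell$. Hence
$|\Phi_\pm|\ge c\,|\omega^2-\omega_\pm^2|\ge c\,(\omega-\omega_\pm)^2$ for some
$\omega_\pm\ge0$. Altogether $\ln|\hat D_\ell|$ is uniformly integrable near
$\omega=0$. The same estimates with $f_R$ in place of $g_\pm$ show that
Eq.~(\ref{eq:E}) converges. Eqs.~(\ref{eq:mirror})--(\ref{eq:mustar}) therefore
persist. In particular these kinks have a finite, position independent one--loop
mass for $\mu_*=m_R\,\e^{-1/2}$. We make no statement about higher orders, which
are infrared sensitive in a massless vacuum.

\section{Conclusion}

We have determined the VPE of static scalar backgrounds that connect vacua with
different masses. It is a single frequency integral over a Wronskian that is
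normalized by the geometric mean of the asymptotic momenta. Neither bound state
energies nor phase shifts are needed. The normalization is forced by requiring that
the energies of a kink and an antikink add up to that of the distant pair. We have
proved this additivity for any number of massive fields and, for the mirror pair,
also for one field with a massless outer vacuum. The phase shift formula
satisfies it only after $(m_R-m_L)/8$ is subtracted.

The dependence on the position of the soliton is exactly linear, and the slope is
the difference of the vacuum energy densities. In the no--tadpole scheme this
slope never vanishes for unequal masses, which accounts for the instabilities
reported in the literature. At coexistence it vanishes and leaves no residual
ambiguity. The $\phi^6$ kink and wall then have the one--loop energies in
Eq.~(\ref{eq:final}), which involve only quantities that can be measured in the
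two vacua.

Our results are restricted to one loop. At the next order the coexistence
condition must be adjusted again, and the two--loop mass remains to be computed.
It would also be interesting to test Eq.~(\ref{eq:final}) with the tensor network
techniques of Ref.~\cite{LM}, and to extend the additivity argument to fermions
and to walls in three space dimensions, where a second subtraction is required.

\end{document}
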